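\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\real{\mathbb{R}}
\def\X{\mathbb{X}}
\def\N{\mathcal{N}}
\def\1{\mathbf{1}}

\title{A branching proof of the normal approximation\\
of compound Hawkes functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Wasserstein bounds of Khabou, Privault and
R\'eveillac for compensated integrals of deterministic functions against a
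linear Hawkes process. The Mecke formula, applied to each generation of the
branching representation, yields an identity in which the integral is perturbed
by an independent random variable with explicit mean and variance. The general
estimate, its third moment version, and the three quantitative limit theorems
for compound Hawkes processes follow from this identity by Taylor's formula,
without Malliavin calculus. We also correct a normalization, a moment condition
and the dependence of the constants in the original statements, and we show by
examples that corrections are needed.
\end{abstract}

\noindent{\bf Key words:} Hawkes processes; Stein method; normal approximation;
branching representation; Mecke formula.\\
{\em Mathematics Subject Classification (2020):} 60G55, 60F05, 60G57, 60J80.

\section{Introduction}
Torrisi \cite{Torrisi} brought the Malliavin--Stein method of \cite{PSTU} to
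point processes with stochastic intensity, by realizing them as thinnings of a
Poisson measure as in \cite{BM}. A basic example is the linear Hawkes process
$H$, whose intensity is
$$
\lambda_t=\mu+\int_{(0,t)}\phi(t-s)\,dH_s,
\qquad \mu>0,\quad \phi\geq0,\quad \|\phi\|_1<1 .
$$
The estimate
\begin{equation}\label{eq:intro}
d_W\left(\frac{H_T-\int_0^T\lambda_t\,dt}{\sqrt T},\,
\N\Big(0,\frac{\mu}{1-\|\phi\|_1}\Big)\right)\leq\frac{C}{\sqrt T}
\end{equation}
was proved in \cite{HHKR} for exponential and Erlang kernels, and by Khabou,
Privault and R\'eveillac \cite{KPR} for kernels with a finite first moment. The
main result of \cite{KPR}, Theorem~3.1 therein, is a Wasserstein bound for the
compensated integral $F$ of any deterministic square-integrable function $z$. It
leads to \eqref{eq:intro} and to its extension to compound Hawkes processes, see
Theorem~3.4 therein.

\medskip

The proof in \cite{KPR} combines an integration by parts formula for the
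thinning equation, a commutation relation between gradient and divergence, a
comparison principle, and a cancellation lemma based on pathwise uniqueness. The
rates are then obtained with the help of estimates from \cite{HHKR}. The same
method has been developed further in \cite{CMR,Massat}. A simpler approach was
found by Khabou and Torrisi \cite{KT} for compound sums standardized by their
mean and variance. They write such a sum as a Poisson integral over clusters,
and obtain a bound in terms of the third absolute moment of a whole cluster.
That bound is of a different form from \cite[Theorem~3.1]{KPR}, which is not
treated in \cite{KT}.

\medskip

In this paper we derive the four theorems of \cite[Section~3]{KPR} from one
identity. Each generation of a Hawkes process is a Poisson process given the
earlier ones, and the intensities of the generations add up to $\lambda$.
Summing the Mecke formula over generations gives, in the unmarked case,
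\begin{equation}\label{eq:introkey}
\E[Ff(F)]=\int_0^\infty z(t)\,
\E\big[\lambda_t\big(f(F+z(t)+R_t)-f(F)\big)\big]\,dt,
\end{equation}
where $R_t$ is centered, has an explicit variance, and is \emph{independent} of
the Hawkes process. One Taylor expansion then proves the main estimate. None of
the four tools of \cite{KPR} listed above is needed, and only second moments of
clusters are used, even for the rate $1/T$. The Malliavin derivative enters only
when we check that our bound is at most the one stated in \cite{KPR}. The
argument relies on linearity, and does not cover the nonlinear processes of
\cite{CMR}.

\medskip

The ingredients are classical. The branching representation is due to Hawkes and
Oakes \cite{HO}, and \eqref{eq:introkey} is a Palm formula, related to those for
cluster fields in \cite{Kallenberg}; see \cite{CRX} for Palm couplings in
Stein's method. That an added point starts a Hawkes process with baseline
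$\phi(\cdot-t)$ is used in \cite{HHKR,KPR}, and the independence of that process
is used in \cite{BC}. From \cite{KPR} we keep two ideas: testing against a
square to produce the third moment, and using the basic identity twice to reach
the rate $1/T$.

\medskip

Our statements differ from those of \cite{KPR} (we refer throughout to the arXiv
version) where the latter fail as printed. The general estimate needs Stein
factors when the target variance is small, the rate $T^{-1/2}$ needs more than
square-integrable marks, and the constants depend on more parameters than
stated. Counterexamples are given in Remarks~\ref{rem:scale}
and~\ref{rem:moments}.

\medskip

Section~\ref{sec:prelim} recalls the Mecke formula and the branching
representation. The results are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}. The facts needed from Stein's method are listed in
Appendix~\ref{sec:Stein}.

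\section{Notations and preliminaries}\label{sec:prelim}
Let $\nu$ be a probability measure on $\real$. We write $u=(t,x)$ for a point of
$\X:=\real_+\times\real$, and $\rho(du):=dt\,\nu(dx)$. Integrals are over $\X$
unless otherwise indicated, and functions of $t$ are also viewed as functions on
$\X$.

As in \cite[Definition~2.5]{KPR}, we fix $\mu>0$ and a bounded measurable kernel
$\phi\geq0$ with $\|\phi\|_1<1$. We set $\phi=0$ on $(-\infty,0]$. The resolvent
$\psi:=\sum_{n\geq1}\phi^{*n}$ is bounded, and
$$
\psi=\phi+\phi*\psi,\qquad \|\psi\|_1=\frac{\|\phi\|_1}{1-\|\phi\|_1}.
$$
For $g\in L^1(\rho)$ we let
$$
Kg(t):=\int\psi(r-t)\,g(r,y)\,\rho(dr,dy),\qquad t\geq0 .
$$
This function is bounded and integrable, hence it belongs to $L^2(\rho)$.

\subsection{Poisson processes}
A countable sum of independent Poisson processes is a Poisson process, and so is
an independently marked Poisson process, see \cite[Theorems~3.3 and~5.6]{LP}. If
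$\Pi$ is a Poisson process with $\sigma$-finite intensity $\Lambda$ on a
measurable space $E$, the Mecke formula \cite[Theorem~4.1]{LP} states that, for
measurable $G\geq0$,
\begin{equation}\label{eq:Mecke}
\E\Big[\int_E G(e,\Pi)\,\Pi(de)\Big]=\int_E\E[G(e,\Pi+\delta_e)]\,\Lambda(de).
\end{equation}

\subsection{The compound Hawkes process and its generations}
\begin{definition}
Let $a:\real_+\to\real_+$ be bounded and measurable. The marked Hawkes process
with baseline $a$ is the point process $\eta$ on $\X$ with compensator
$\lambda_t\,\rho(du)$, where
\begin{equation}\label{eq:lambda}
\lambda_t=a(t)+\int\phi(t-s)\,\eta(ds,dy).
\end{equation}
\end{definition}

\begin{theorem}[Branching representation, \cite{HO}; see also \cite{MR}]
Let $\eta_0$ be a Poisson process with intensity $a(t)\rho(du)$. Given
$\eta_0,\ldots,\eta_n$, let the points $(s,y)$ of $\eta_n$ produce independent
Poisson processes of children with intensities $\phi(t-s)\rho(du)$, and let
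$\eta_{n+1}$ be the sum of these processes. Then $\eta=\sum_{n\geq0}\eta_n$ is a
marked Hawkes process with baseline $a$.
\end{theorem}

\noindent
Given the earlier generations, $\eta_n$ is thus a Poisson process with intensity
$\lambda^{(n)}_t\rho(du)$, where
\begin{equation}\label{eq:generations}
\lambda^{(0)}_t=a(t),\qquad
\lambda^{(n+1)}_t=\int\phi(t-s)\,\eta_n(ds,dy),\qquad
\sum_{n\geq0}\lambda^{(n)}_t=\lambda_t .
\end{equation}
Taking expectations gives $\E[\lambda_t]=(a+\psi*a)(t)$, which is bounded. By
martingale convergence and the It\^o isometry, for $z\in L^2(\rho)$ the limit
\begin{equation}\label{eq:I}
I(z):=\lim_{T\to\infty}\int_{[0,T]\times\real}
z(u)\big(\eta(du)-\lambda_t\,\rho(du)\big)
\end{equation}
exists a.s.\ and in $L^2(\P)$, and for $z,w\in L^2(\rho)$ we have
\begin{equation}\label{eq:iso}
\E[I(z)]=0,\qquad \E[I(z)I(w)]=\int z(u)w(u)\,\E[\lambda_t]\,\rho(du).
\end{equation}

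\begin{notation}
From now on, $\eta$, $\lambda$ and $I$ refer to the baseline $a\equiv\mu$. The
Hawkes process and the compound Hawkes process are
$$
H_T:=\eta([0,T]\times\real),\qquad S_T:=\int_{[0,T]\times\real}x\,\eta(dt,dx).
$$
We let $\xi_t$ denote a marked Hawkes process with baseline $\phi(\cdot-t)$,
independent of $\eta$. Given $z\in L^2(\rho)$, we write $R_t$ for the integral
\eqref{eq:I} computed with $\xi_t$ and its own intensity, and we set
$$
F:=I(z),\qquad V:=\int z(u)^2\lambda_t\,\rho(du),\qquad b:=K(z^2).
$$
\end{notation}

\noindent
The process $\xi_t$ has the law of the descendants of a point born at time $t$.
Its mean intensity is $(\phi+\psi*\phi)(\cdot-t)=\psi(\cdot-t)$, so
\eqref{eq:iso} gives
\begin{equation}\label{eq:R}
\E[R_t]=0,\qquad \E[R_t^2]=b(t).
\end{equation}

The statement of \cite[Theorem~3.1]{KPR} involves one more piece of notation.
There, $\eta$ is realized by thinning \cite{BM}: from a Poisson measure $N$ on
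$\real_+^2\times\real$ with intensity $dt\,d\theta\,\nu(dx)$, one keeps the atoms
$(t,\theta,x)$ with $\theta\leq\lambda_t$. The Malliavin derivative $D_uF$ is the
increment of $F$ when the atom $(t,0,x)$ is added to $N$. Since $\lambda$, $F$
and $V$ are functions of $\eta$, their joint law is the same in the two
constructions.

\section{Main results}\label{sec:main}
\subsection{A general estimate}
We let $\N_{\gamma^2}$ denote a centered normal random variable with variance
$\gamma^2$.

\begin{theorem}[cf.\ {\cite[Theorem~3.1]{KPR}}]\label{th:main1}
Let $z\in L^2(\rho)$ and $\gamma>0$.
\begin{itemize}
\item[(i)] We have
\begin{align}
d_W(F,\N_{\gamma^2})
&\leq\frac{\E|\gamma^2-V|}{\gamma}
+\frac1{\gamma^2}\int|z|\big(\min(z^2,2\gamma|z|)+b\big)\,\E[\lambda_t]\,d\rho
\label{eq:main}\\
&\leq\frac{\E|\gamma^2-V|}{\gamma}
+\frac1{\gamma^2}\,\E\Big[\int|z(u)|\,|D_uF|^2\lambda_t\,\rho(du)\Big].
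\label{eq:mainD}
\end{align}
\item[(ii)] If $z\geq0$ $\rho$-a.e., then $\E[F^3]$ is well defined in
$[0,\infty]$, and
\begin{equation}\label{eq:main3}
d_W(F,\N_{\gamma^2})\leq\frac{\E|\gamma^2-V|}{\gamma}+\frac{\E[F^3]}{\gamma^2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:scale}
In \cite{KPR}, the bounds \eqref{eq:mainD} and \eqref{eq:main3} appear without
the factors $1/\gamma$ and $1/\gamma^2$, because the Stein bounds for unit
variance are used for every $\gamma$. Theorem~\ref{th:main1} implies those
versions when $\gamma\geq1$. They cannot hold for all $\gamma>0$. Indeed, for
$\phi=0$, $z=c\1_{[0,1]}(t)$ and $\gamma=c$, their left-hand side is a positive
multiple of $c$, while their right-hand sides are $O(c^2)$ as $c\to0$.
\end{remark}

\subsection{Quantitative limit theorems for compound Hawkes processes}
Let $X$ have law $\nu$, with $\vartheta^2:=\E[X^2]\in(0,\infty)$ and $m:=\E[X]$.
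The next three theorems hold under the following condition.

\begin{assumption}\label{ass}
The first moment $\kappa:=\int_0^\infty s\phi(s)\,ds$ is finite.
\end{assumption}

\noindent
We write $C$ for constants that depend only on $\mu$, $\|\phi\|_1$, $\kappa$ and
$\vartheta$, and we set
$$
\ell:=\frac{\mu}{1-\|\phi\|_1},\qquad \gamma^2:=\ell\vartheta^2,\qquad
\varepsilon_T:=\frac1{\sqrt T}+\E\Big[X^2\min\Big(1,\frac{|X|}{\sqrt T}\Big)\Big].
$$
Note that $\varepsilon_T\to0$ as $T\to\infty$, and that
$\varepsilon_T\leq(1+\E|X|^3)/\sqrt T$.

\begin{theorem}[cf.\ {\cite[Theorem~3.4]{KPR}}]\label{th:main2}
Let $F_T:=\big(S_T-m\int_0^T\lambda_t\,dt\big)/\sqrt T$. For all $T>0$,
$$
d_W(F_T,\N_{\gamma^2})\leq C\varepsilon_T\leq C\,\frac{1+\E|X|^3}{\sqrt T}.
$$
\end{theorem}

\noindent
The case $X\equiv1$ is \eqref{eq:intro}. Explicit constants are given in
\eqref{eq:explicit}. For the smoother distance $d_{4,\infty}$ of
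Appendix~\ref{sec:Stein}, the rate improves when two moments of $X$ vanish.

\begin{theorem}[cf.\ {\cite[Theorem~3.7]{KPR}}]\label{th:fast}
Suppose that $\E[X^4]<\infty$ and $\E[X]=\E[X^3]=0$. For all $T>0$,
$$
d_{4,\infty}\big(S_T/\sqrt T,\N_{\gamma^2}\big)\leq C\,\frac{1+\E[X^4]}{T}.
$$
\end{theorem}

\noindent
The last result concerns a deterministic centering.

\begin{theorem}[cf.\ {\cite[Theorem~3.8]{KPR}}]\label{th:alt}
Let
$$
\Gamma_T:=\frac{S_T-m\ell T}{\sqrt T},\qquad
\zeta^2:=\mu\,\frac{\vartheta^2+\|\phi\|_1(\|\phi\|_1-2)(\vartheta^2-m^2)}
{(1-\|\phi\|_1)^3}.
$$
For all $T>0$,
$$
d_W(\Gamma_T,\N_{\zeta^2})\leq C\varepsilon_T\leq C\,\frac{1+\E|X|^3}{\sqrt T}.
$$
\end{theorem}

\begin{remark}\label{rem:moments}
In \cite{KPR}, the rate $T^{-1/2}$ is stated for all square-integrable $X$, and
the constants in the three theorems are said to depend only on $\mu$,
$\|\phi\|_1$ and $\vartheta$. The following examples rule this out. In both, $X$
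is symmetric and $\mu=\vartheta=1$, so that $F_T=\Gamma_T=S_T/\sqrt T$ and
$\zeta=\gamma$.

\smallskip\noindent
(a) Let $\phi=0$ and $g(y):=\cos y-1+y^2/2\geq2\cdot\1_{\{|y|\geq3\}}$. The cosine
is a test function for both distances, and
$$
\E[\cos F_T]-\E[\cos\N_1]=e^{-1/2}\big(e^{T\E[g(X/\sqrt T)]}-1\big)
\geq T\,\P\big(|X|\geq3\sqrt T\big).
$$
If $\P(|X|\geq y)$ is of order $y^{-5/2}$, this lower bound is of order
$T^{-1/4}$. Also, for each $T\geq1$ it equals $1/18$ for a suitable bounded $X$.
So the bound of Theorem~\ref{th:fast} cannot depend on $\nu$ through $\vartheta$
alone.

\smallskip\noindent
(b) Let $X=\pm1$ and $\phi=(2L)^{-1}\1_{(0,L]}$, so that $\|\phi\|_1=1/2$ and
$\gamma^2=2$. For fixed $T$, the probability that a child is born before time
$T$ tends to $0$ as $L\to\infty$. Hence
$\lim_{T\to\infty}\lim_{L\to\infty}\E[\cos F_T]=e^{-1/2}\neq\E[\cos\N_2]$, and the
constants cannot depend on $\phi$ through $\|\phi\|_1$ alone.
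\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Technical lemmata}
The first lemma is a form of the usual resolvent formula, compare
\cite[Lemma~4]{BDHM}.

\begin{lemma}\label{lem:res}
For $g\in L^1(\rho)$ we have
$\int g(u)(\lambda_t-\E[\lambda_t])\,\rho(du)=I(Kg)\in L^2(\P)$. In particular,
\begin{equation}\label{eq:V}
V-\E[V]=I(b).
\end{equation}
\end{lemma}

\begin{proof}
Define $\Phi$ like $K$, with $\phi$ in place of $\psi$, so that
$Kg-\Phi Kg=\Phi g$. By \eqref{eq:lambda} and Fubini's theorem,
$\int h\lambda\,d\rho=\mu\int h\,d\rho+\int\Phi h\,d\eta$ for all $h\in L^1(\rho)$.
Using this with $h=Kg$ and then with $h=g$, we get
$$
I(Kg)=\int\Phi g\,d\eta-\mu\int Kg\,d\rho
=\int g\lambda\,d\rho-\mu\int(g+Kg)\,d\rho .
$$
Since $I(Kg)$ is centered, the constant on the right is the mean of
$\int g\lambda\,d\rho$.
\end{proof}

\noindent
The second lemma is the identity announced in \eqref{eq:introkey}.

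\begin{lemma}\label{lem:key}
Let $z,w\in L^2(\rho)$ and let $f:\real\to\real$ be Lipschitz. Then
\begin{equation}\label{eq:key}
\E[I(w)f(F)]=\int w(u)\,
\E\big[\lambda_t\big(f(F+z(u)+R_t)-f(F)\big)\big]\,\rho(du).
\end{equation}
\end{lemma}

\begin{proof}
Fix $n\geq0$ and condition on $\eta_0,\ldots,\eta_{n-1}$, which determine
$\lambda^{(n)}$. Mark each point $u$ of $\eta_n$ with the configuration $\xi$ of
all its descendants. The pairs $(u,\xi)$ form a Poisson process with intensity
$\lambda^{(n)}_t\rho(du)\P(\xi_t\in d\xi)$, and adding a pair $(u,\xi)$ to this
process adds $\delta_u+\xi$ to $\eta$. We apply \eqref{eq:Mecke}, take
expectations, and sum over $n$ using \eqref{eq:generations}. For measurable
$G\geq0$, this gives
\begin{equation}\label{eq:Palm}
\E\Big[\int G(u,\eta)\,\eta(du)\Big]
=\int\E\big[\lambda_t\,G(u,\eta+\delta_u+\xi_t)\big]\,\rho(du).
\end{equation}
By \eqref{eq:lambda}, adding $\delta_u+\xi_t$ to $\eta$ increases $\lambda$ by
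exactly the intensity of $\xi_t$. By \eqref{eq:I}, it therefore turns $F$ into
$F+z(u)+R_t$.

Suppose first that $w$ vanishes for $t>T$. Then $w\in L^1(\rho)$, so
$\int|w|\lambda\,d\rho$ is square integrable by Lemma~\ref{lem:res}, and so is
$\int|w|\,d\eta=I(|w|)+\int|w|\lambda\,d\rho$. We may thus apply \eqref{eq:Palm} to
the positive and negative parts of $G(u,\eta)=w(u)f(F)$. Subtracting
$\E[f(F)\int w\lambda\,d\rho]$ gives \eqref{eq:key}.

For general $w$, we apply this to $w\1_{[0,T]}(t)$ and let $T\to\infty$. The
left-hand side converges by \eqref{eq:iso}. By \eqref{eq:R}, the integrand on
the right is dominated by a multiple of $|w|(|z|+\sqrt b)\in L^1(\rho)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main1}}
Let $f$ have a bounded and Lipschitz derivative, and set
$$
\Delta_uf(y):=\E[f(y+z(u)+R_t)]-f(y)-z(u)f'(y),\qquad y\in\real .
$$
Since $R_t$ is independent of $\eta$, Lemma~\ref{lem:key} with $w=z$ reads
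\begin{equation}\label{eq:basic}
\E[Ff(F)]-\E[Vf'(F)]=\int z(u)\,\E[\lambda_t\,\Delta_uf(F)]\,\rho(du).
\end{equation}

\noindent
$(i)$ Let $\|f'\|_\infty\leq1/\gamma$ and $\|f''\|_\infty\leq2/\gamma^2$. By
Taylor's formula and \eqref{eq:R},
\begin{align*}
|\Delta_uf(y)|
&\leq\big|\E[f(y+z+R_t)]-f(y+z)\big|+\big|f(y+z)-f(y)-zf'(y)\big|\\
&\leq\gamma^{-2}\big(b(t)+\min(z^2,2\gamma|z|)\big),
\end{align*}
where $z=z(u)$. Moreover, $|\E[(\gamma^2-V)f'(F)]|\leq\E|\gamma^2-V|/\gamma$.
Together with \eqref{eq:basic} and Stein's bound \eqref{eq:Stein}, this proves
\eqref{eq:main}.

\medskip

To pass to \eqref{eq:mainD}, it suffices to check that
$\E_t[|D_uF|^2]\geq z(u)^2+b(t)$, where $\E_t$ denotes conditioning on $N$ up to
time $t$. Let $\lambda^+$ be the intensity after the atom $(t,0,x)$ has been
added. It is the intensity obtained by thinning $N$ with the baseline
$\mu+\phi(\cdot-t)$, so it has bounded mean and equals $\lambda$ on $[0,t]$.
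Subtracting the two integrals \eqref{eq:I}, we find
$$
D_uF=z(u)+\int_{\{r>t\}}z(r,y)
\big(\1_{\{\theta\leq\lambda^+_r\}}-\1_{\{\theta\leq\lambda_r\}}\big)
\big(N(dr,d\theta,dy)-dr\,d\theta\,\nu(dy)\big).
$$
By \eqref{eq:lambda}, the function $q(r):=\E_t[\lambda^+_r-\lambda_r]$ solves
$q=\phi(\cdot-t)+\phi*q$. Iterating gives $q=\psi(\cdot-t)$, because
$\sup_r\E|q(r)|<\infty$ and $\|\phi\|_1<1$. The It\^o isometry now yields
$$
\E_t[|D_uF|^2]=z(u)^2+\int z(r,y)^2\,\E_t|\lambda^+_r-\lambda_r|\,\rho(dr,dy)
\geq z(u)^2+b(t).
$$

\noindent
$(ii)$ We use \eqref{eq:basic} with truncations of $y^2$. For $j,k\geq0$, define
$f$ by $f(0)=f'(0)=0$ and $f''=2\cdot\1_{(-j,k)}$. As $Y:=z(u)+R_t$ has mean
$z(u)$, we have
$$
\Delta_uf(y)=\E\Big[Y^2\int_0^1(1-s)f''(y+sY)\,ds\Big]\geq0 .
$$
Since $z\geq0$ and $|f'(y)|\leq2|y|$, it follows from \eqref{eq:basic} that
$\E[Ff(F)]\geq-2\E[V|F|]$, which is finite by \eqref{eq:V}. Taking $k=0$ and
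$j\to\infty$ shows that the negative part of $F^3$ is integrable.

Now let $j=k\to\infty$. Then $f(y)$ increases to $y^2$, and $\Delta_uf(y)$
increases to $\E[Y^2]=z(u)^2+b(t)$. By monotone and dominated convergence in
\eqref{eq:basic},
$$
\E[F^3]=2\E[VF]+\int z(z^2+b)\,\E[\lambda_t]\,d\rho
=\int z(z^2+3b)\,\E[\lambda_t]\,d\rho,
$$
where $\E[VF]=\E[I(b)I(z)]$ was computed from \eqref{eq:iso}. The last integral
is at least the one in \eqref{eq:main}, which proves \eqref{eq:main3}.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:main2}}
Let $\Psi(t):=\int_0^t\psi(s)\,ds$, so that
$\E[\lambda_t]=\mu(1+\Psi(t))\leq\mu(1+\|\psi\|_1)=\ell$. By Assumption~\ref{ass},
\begin{equation}\label{eq:tau}
\tau:=\int_0^\infty\big(\|\psi\|_1-\Psi(t)\big)\,dt=\int_0^\infty s\psi(s)\,ds
=\sum_{n\geq1}n\kappa\|\phi\|_1^{n-1}<\infty .
\end{equation}
We have $F_T=I(z)$ for $z(t,x)=x\1_{[0,T]}(t)/\sqrt T$. For this choice, the
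definition of $b$ and \eqref{eq:tau} give
\begin{equation}\label{eq:bV}
0\leq b\leq\frac{\vartheta^2\|\psi\|_1}{T}\1_{[0,T]},\qquad
0\leq\gamma^2-\E[V]\leq\gamma^2\min\Big(1,\frac\tau T\Big).
\end{equation}
By \eqref{eq:V} and \eqref{eq:iso},
$\mathrm{Var}(V)\leq\ell\int b^2d\rho\leq\gamma^2\vartheta^2\|\psi\|_1^2/T$.
Substituting in \eqref{eq:main} and using $\E|X|\leq\vartheta$, we obtain
\begin{equation}\label{eq:explicit}
d_W(F_T,\N_{\gamma^2})\leq\gamma\min\Big(1,\frac\tau T\Big)
+\frac{2\vartheta\|\psi\|_1}{\sqrt T}
+\frac1{\vartheta^2}\E\Big[X^2\min\Big(\frac{|X|}{\sqrt T},2\gamma\Big)\Big].
\end{equation}
This is at most $C\varepsilon_T$, since $\min(1,\tau/T)\leq\sqrt{\tau/T}$.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:fast}}
We keep the same $z$, so that $F=S_T/\sqrt T$. Let $f$, $f'$ and $f''$ be
$1$-Lipschitz. The constants implied by $O(\cdot)$ below are at most
$C(1+\E[X^4])$, uniformly in $T>0$, $t\in[0,T]$ and $y\in\real$.

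We expand $f$ around $y+R_t$ and use $\E[X]=\E[X^3]=0$. We then expand $f'$
around $y$ and use \eqref{eq:R} and \eqref{eq:bV}. This gives
$$
\int_\real z\,\E[f(y+z+R_t)-f(y)]\,\nu(dx)
=\frac{\vartheta^2}T\E[f'(y+R_t)]+O(T^{-2})
=\frac{\vartheta^2}Tf'(y)+O(T^{-2}).
$$
Under $\nu\otimes\P$, the variable $z+R_t$ is centered with variance $O(T^{-1})$,
so that
$$
\int_\real\E[f'(y+z+R_t)-f'(y)]\,\nu(dx)=O(T^{-1}).
$$
We insert the first estimate in Lemma~\ref{lem:key} applied to $w=z$ and $f$,
and the second in Lemma~\ref{lem:key} applied to $w=b$ and $f'$. By \eqref{eq:V}
and \eqref{eq:bV}, we get
$$
\E[Ff(F)]=\E[Vf'(F)]+O(T^{-1}),\qquad \E\big[(V-\E[V])f'(F)\big]=O(T^{-1}).
$$
As $\E[V]=\gamma^2+O(T^{-1})$, the result follows from \eqref{eq:Stein}.
\hfill$\Box$

\subsection{Proof of Theorem~\ref{th:alt}}
We have
$S_T-\E[S_T]=I(x\1_{[0,T]}(t))+m\int_0^T(\lambda_t-\E[\lambda_t])\,dt$. Hence
Lemma~\ref{lem:res} with $g=\1_{[0,T]}(t)$ shows that
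$$
\frac{S_T-\E[S_T]}{\sqrt T}=I(z),\qquad\text{where}\quad
z(t,x):=\frac{x+m\Psi(T-t)}{\sqrt T}\,\1_{[0,T]}(t).
$$
By \eqref{eq:tau}, $|\Gamma_T-I(z)|\leq|m|\mu\tau/\sqrt T$. It remains to apply
\eqref{eq:main} to this $z$, with $\zeta$ in place of $\gamma$. We have
$$
\E[V]=\frac\mu T\int_0^T(1+\Psi(t))\,\E\big[(X+m\Psi(T-t))^2\big]\,dt,
$$
and expanding the square shows that
$$
\zeta^2=\mu(1+\|\psi\|_1)\,\E\big[(X+m\|\psi\|_1)^2\big]\in[\gamma^2,C].
$$
The map $(p,p')\mapsto(1+p)\E[(X+mp')^2]$ is bounded by $C$ and $C$-Lipschitz on
$[0,\|\psi\|_1]^2$. So \eqref{eq:tau} yields
$|\zeta^2-\E[V]|\leq C\min(1,1/T)\leq C/\sqrt T$.

Finally, $|z|\leq C\max(1,|x|)\1_{[0,T]}(t)/\sqrt T$. It follows that
$b\leq C\1_{[0,T]}/T$, that $\mathrm{Var}(V)\leq C/T$, and that the integral in
\eqref{eq:main} is at most $C\varepsilon_T$.
\hfill$\Box$

\appendix
\section{Elements of Stein's method}\label{sec:Stein}
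The distance $d_W(F,G)$ is the supremum of $|\E[h(F)]-\E[h(G)]|$ over
$1$-Lipschitz functions $h$. For $d_{4,\infty}$, the supremum is over functions
$h$ such that $h$, $h'$, $h''$ and $h'''$ are $1$-Lipschitz. Consider the Stein
equation
$$
\gamma^2f'(y)-yf(y)=h(y)-\E[h(\N_{\gamma^2})],\qquad y\in\real .
$$
If $\gamma=1$ and $h$ is $1$-Lipschitz, it has a solution with
$\|f'\|_\infty\leq1$ and $\|f''\|_\infty\leq2$, see \cite[Lemma~2.4]{CGS}. Here
$\|f''\|_\infty$ stands for the Lipschitz constant of $f'$. For general $\gamma$,
we take the solution for the test function $h(\gamma\,\cdot)/\gamma$ and evaluate
it at $y/\gamma$. This gives a solution with
\begin{equation}\label{eq:factors}
\|f'\|_\infty\leq1/\gamma,\qquad \|f''\|_\infty\leq2/\gamma^2 .
\end{equation}
If $h$ is a test function for $d_{4,\infty}$, a solution is
$$
f(y)=-\int_0^1\E\big[h'\big(sy+\sqrt{1-s^2}\,\N_{\gamma^2}\big)\big]\,ds,
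$$
as one sees by differentiating $\E[h(sy+\sqrt{1-s^2}\,\N_{\gamma^2})]$ in $s$ and
using Gaussian integration by parts. In this case $f$, $f'$ and $f''$ are
$1$-Lipschitz. Evaluating the Stein equation at $F\in L^2(\P)$, we obtain
\begin{equation}\label{eq:Stein}
d(F,\N_{\gamma^2})\leq\sup_f\big|\E[\gamma^2f'(F)-Ff(F)]\big|.
\end{equation}
For $d=d_W$, the supremum is over functions satisfying \eqref{eq:factors}. For
$d=d_{4,\infty}$, it is over functions such that $f$, $f'$ and $f''$ are
$1$-Lipschitz.

\end{document}
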